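\documentclass[letterpaper]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{ex}{Example}

\DeclareMathOperator{\sat}{sat}
\DeclareMathOperator{\wt}{wt}
\newcommand{\eps}{\varepsilon}

\title[A short proof of a lower bound on the saturation number]{A short proof of a lower bound on the saturation number and its strengthening for triangle-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The saturation number $\operatorname{sat}(n,H)$ is the least number of edges in an $n$-vertex graph which is edge-maximal without a copy of $H$.
Buchanan and Rombach bounded it from below in terms of the degrees at and next to the edges of $H$, and they sharpened their bound for triangle-free graphs satisfying either of two extra hypotheses.
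We derive both of their theorems from a single discharging rule.
In the triangle-free case, one short lemma replaces their case analysis and shows that a single inequality, weaker than each of the two hypotheses, is enough.
\end{abstract}

\maketitle

\section{Introduction}

All graphs in this paper are finite and simple.
A graph $G$ is \emph{$H$-semisaturated} if, whenever $x$ and $y$ are nonadjacent vertices, some copy of $H$ in $G+xy$ uses the edge $xy$.
It is \emph{$H$-saturated} if, in addition, it contains no copy of $H$.
The \emph{saturation number} $\sat(n,H)$ is the least number of edges in an $H$-saturated graph on $n$ vertices.

Erd\H{o}s, Hajnal, and Moon~\cite{EHM} found the saturation numbers of complete graphs in 1964.
K\'aszonyi and Tuza~\cite{KT} showed that $\sat(n,H)=O(n)$ for every $H$, and that $\sat(n,H)$ is bounded when $H$ has an isolated edge.
We therefore assume throughout that $H$ has at least one edge and no isolated edges.
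In the other direction, Cameron and Puleo~\cite{CP} proved that
\[
\sat(n,H)\geq \min_{uv\in E(H)}\Big(\max\{d(u),d(v)\}-1+|N(u)\cap N(v)|\Big)\frac n2-O(1).
\]
Buchanan and Rombach~\cite{BR} took into account the degrees of the vertices next to an edge as well, using the following parameters.

\begin{defn}
The two \emph{weights} of an edge $uv$ of $H$ are
\begin{align*}
\wt_0(uv)&=\max\{d(u),d(v)\}-1,\\
\wt_1(uv)&=\max\big\{d(w): w\in (N(u)\cup N(v))-\{u,v\}\big\}.
\end{align*}
Write $k_0$ for the least value of $\wt_0$ and $k_1$ for the least value of $\wt_1$.
Write $k_1'$ for the least value of $\wt_1$ on the edges with $\wt_0=k_0$, and $k_0'$ for the least value of $\wt_0$ on the edges with $\wt_1=k_1$.
\end{defn}

Note that $k_0\geq1$ and $k_1\leq k_1'$.
Our purpose is to give short proofs of the two main theorems of~\cite{BR}.
The first applies to every $H$.

\begin{thm}[\cite{BR}]\label{thm:general}
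There is a constant $c=c(H)$ such that
\begin{equation}\label{eq:bound}
\sat(n,H)\geq (k_0+\eps)\frac n2-c\qquad\text{for all } n\geq |H|
\end{equation}
holds for each of the following values of $\eps$:
\begin{enumerate}[(i)]
\item $\eps=(k_1'-k_0)/(k_1'+1)$;
\item $\eps=(k_1'-k_0)/k_1'$, provided that $k_1>k_0$;
\item provided that $k_0=k_1<k_1'<k_0'$,
\[
\eps=\begin{cases}
(k_0'-k_0)/(k_0'+1) & \text{if } k_0'\leq k_1'+(k_0'-k_0)/(k_0+1),\\
(k_1'-k_0)/k_1' & \text{otherwise.}
\end{cases}
\]
\end{enumerate}
\end{thm}

The second replaces $k_1'$ by $k_1'+1$ in (i) and (ii).
We prove it in the following stronger form.

\begin{thm}\label{thm:trianglefree}
Suppose that $k_1'\geq k_0+2$ and that no edge of $H$ minimizing $\wt_0$ lies in a triangle.
Then there is a constant $c=c(H)$ such that~\eqref{eq:bound} holds for each of the following values of $\eps$:
\begin{enumerate}[(i)]
\item $\eps=(k_1'+1-k_0)/(k_1'+2)$;
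\item $\eps=(k_1'+1-k_0)/(k_1'+1)$, provided that $k_1>k_0$.
\end{enumerate}
\end{thm}

In~\cite[Theorem~2]{BR}, these bounds are stated for triangle-free graphs $H$ such that either
\begin{itemize}
\item $k_1'\geq k_0+\sqrt{2k_0+1}$, or
\item $k_1'\geq k_0+2$, and every edge minimizing $\wt_0$ has an endpoint of degree $k_0+1$ with a neighbor of degree at least $k_1'$.
\end{itemize}
Each condition implies $k_1'\geq k_0+2$, since $k_0\geq1$ and $k_1'$ is an integer.
Thus Theorem~\ref{thm:trianglefree} contains their result, along with the extensions they note to graphs with triangles.
Example~\ref{ex:new} gives graphs to which only the new form applies.

The proofs in~\cite{BR} run through four lemmas.
Each one partitions the vertices by degree and estimates the sizes and average degrees of the parts, and the last two treat the conditions above as separate cases.
In Section~\ref{sec:general}, we replace these estimates by one discharging rule, which is checked one vertex at a time.
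Discharging is a standard method~\cite{CW} and has been used in saturation problems before (see, for instance,~\cite{EKZ}).
In Section~\ref{sec:trianglefree}, we apply the same rule to prove Theorem~\ref{thm:trianglefree}.
The new step, in Lemma~\ref{lem:private}, is to use the weights of an edge of the copy of $H$ \emph{other than the edge that was added}.
This is what removes the case distinction.
We finish by recovering the asymptotic saturation numbers of unbalanced double stars.

The argument is self-contained, but several ingredients come from~\cite{BR}.
These are the observations in Proposition~\ref{prop:basic}, the idea of counting separately the vertices with only one neighbor of high degree, and the fact that the ``siblings'' of Section~\ref{sec:trianglefree} are adjacent.
As there, the lower bounds hold for semisaturated graphs.

\subsection{Definitions and notations}

We write $|G|$ and $\|G\|$ for the numbers of vertices and edges of a graph $G$.
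In the proofs of the two theorems, $G$ is an $H$-semisaturated graph on $n$ vertices, and degrees and neighbors refer to $G$ unless we say otherwise.
A vertex of $G$ is \emph{low} if its degree is at most $k_0$ and \emph{high} if its degree is at least $k_1'$.
\emph{Almost every} means all but a number bounded in terms of $H$ alone.
We will use repeatedly that a clique of low vertices has at most $k_0+1$ members.

\section{Lower bounds for general graphs}\label{sec:general}

Given nonadjacent vertices $x$ and $y$ of $G$, fix a copy $F$ of $H$ in $G+xy$ which uses $xy$.
The weights of edges of $F$ are always computed in $F$.
Since $xy$ is the only edge of $F$ outside $G$,
\begin{equation}\label{eq:basic}
\begin{gathered}
\text{$x$ or $y$ has degree at least $\wt_0(xy)$, and}\\
\text{$x$ or $y$ has a neighbor of degree at least $\wt_1(xy)$.}
\end{gathered}
\end{equation}
Let $Z$ be the set of vertices which are not low but have only low neighbors.

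\begin{prop}\label{prop:basic}
\leavevmode
\begin{enumerate}[(a)]
\item Almost every vertex has degree at least $k_0$.
\item Almost every low vertex has a high neighbor.
\item If $k_1>k_0$, then $|Z|\leq1$. If $k_1=k_0$, then at most one vertex of $Z$ has degree less than $k_0'$.
\end{enumerate}
\end{prop}

\begin{proof}
If $x$ and $y$ are nonadjacent and low, then~\eqref{eq:basic} gives $\wt_0(xy)=k_0$, and so $\wt_1(xy)\geq k_1'$.
Hence one of them has degree $k_0$, and one of them has a high neighbor.
The exceptions to (a) therefore form a clique of low vertices, as do the exceptions to (b).

Two vertices $x,y\in Z$ are nonadjacent, and~\eqref{eq:basic} gives $\wt_1(xy)\leq k_0$.
This is impossible if $k_1>k_0$.
If $k_1=k_0$, it forces $\wt_0(xy)\geq k_0'$, so $x$ or $y$ has degree at least $k_0'$.
\end{proof}

When $k_1'\leq k_0$, only part (i) of Theorem~\ref{thm:general} applies.
It then has $\eps\leq0$ and follows from (a).
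So assume from now on that $k_1'>k_0$, in which case no vertex is both low and high.
Fix $\eps\in[0,1]$, give each vertex a charge equal to its degree, and apply this rule:
\begin{quote}
\emph{Every low vertex with a high neighbor collects a total of $\eps$, in equal shares, from its high neighbors.}
\end{quote}
Call a vertex \emph{satisfied} if it ends with charge at least $k_0+\eps$.

\begin{lem}\label{lem:charge}
If almost every high vertex is satisfied, then $\|G\|\geq(k_0+\eps)n/2-c$ for a constant $c=c(H)$.
\end{lem}

\begin{proof}
Almost every low vertex is satisfied, by Proposition~\ref{prop:basic}(a) and (b).
A vertex which is neither low nor high keeps its charge of at least $k_0+1$.
So almost every vertex is satisfied.
No vertex ends with negative charge, since at most $1$ is sent along each edge, and the total charge is $2\|G\|$.
\end{proof}

A high vertex $z$ of degree $d$ gives away at most $\eps d$, and at most $\eps(d-1)$ if $z\notin Z$.
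Therefore $z$ is satisfied whenever
\begin{equation}\label{eq:test}
\eps\leq f(d):=\frac{d-k_0}{d+1},
\qquad\text{or}\qquad
z\notin Z\ \text{ and }\ \eps\leq g(d):=\frac{d-k_0}{d}.
\end{equation}
For $d>k_0$, both $f$ and $g$ are increasing and take values in $(0,1)$.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We check the hypothesis of Lemma~\ref{lem:charge} using~\eqref{eq:test}.
In (i), $\eps=f(k_1')$, so every high vertex is satisfied.
In (ii), $\eps=g(k_1')$, so every high vertex outside $Z$ is satisfied, and $|Z|\leq1$.
In (iii), $\eps=\min\{f(k_0'),g(k_1')\}$, because the stated condition on $k_0'$ and the inequality $f(k_0')\leq g(k_1')$ both rearrange to $k_0(k_0'+1)\leq k_1'(k_0+1)$.
An unsatisfied high vertex must then lie in $Z$ and have degree less than $k_0'$, and there is at most one such vertex.
\end{proof}

\section{Lower bounds for triangle-free graphs and saturation numbers of double stars}\label{sec:trianglefree}

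For the values of $\eps$ in Theorem~\ref{thm:trianglefree}, the test~\eqref{eq:test} still handles the vertices of degree greater than $k_1'$.
We will see that almost every vertex of degree exactly $k_1'$ shares the cost of all but one of its low neighbors.

\subsection{Private neighbors}

A low vertex whose only high neighbor is $z$ is called a \emph{private neighbor} of $z$.

\begin{lem}\label{lem:private}
Under the hypotheses of Theorem~\ref{thm:trianglefree}, almost every vertex of degree $k_1'$ has at most one private neighbor.
\end{lem}

\begin{proof}
Call two distinct vertices \emph{siblings} if they are private neighbors of the same vertex of degree $k_1'$.
It suffices to show that the vertices which have a sibling form a clique, since each of them is low and has just one high neighbor.

Let $x$ and $y$ be any nonadjacent low vertices, and let $F$ be as in Section~\ref{sec:general}.
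We claim that \emph{no edge of $F$ joins two siblings.}
Suppose that $ab\in E(F)$ joins two private neighbors of $z$, where $d(z)=k_1'$.
Low vertices have degree at most $k_0+1$ in $F$, so $\wt_0(ab)=k_0$.
Hence $a$ or $b$ has a neighbor $w$ in $F$ with $d_F(w)\geq k_1'$.
As $k_1'>k_0+1$, the vertex $w$ is neither $x$ nor $y$, so all of its edges in $F$ belong to $G$.
Thus $w$ is a high neighbor of $a$ or $b$ in $G$, which means that $w=z$.
Now $d_F(z)\geq d(z)$, so $F$ contains every edge at $z$.
But then $ab$ minimizes $\wt_0$ and lies in the triangle $abz$ of $F$, a contradiction.

Applied to the edge $xy$, the claim shows that nonadjacent vertices are never siblings.
Suppose now that $x$ and $y$ each have a sibling.
Since $\wt_0(xy)\geq k_0$, one of them, say $y$, has $d_F(y)\geq k_0+1\geq d(y)+1$.
So $F$ contains every edge at $y$, including the edge from $y$ to its sibling.
This contradicts the claim.
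\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trianglefree}]
We again use Lemma~\ref{lem:charge}.
In (ii), we may ignore the vertices of $Z$, since $|Z|\leq1$.
As $\eps=f(k_1'+1)$ in (i) and $\eps=g(k_1'+1)$ in (ii), all remaining vertices of degree greater than $k_1'$ are satisfied by~\eqref{eq:test}.
By Lemma~\ref{lem:private}, we need only consider a vertex $z$ of degree $k_1'$ with at most one private neighbor.

Put $j=k_1'-k_0$, and put $m=k_1'+2$ in (i) and $m=k_1'+1$ in (ii).
In both parts, $\eps=(j+1)/m$ and $z$ has at most $m-2$ low neighbors.
It gives at most $\eps$ to one of them and at most $\eps/2$ to each of the others, hence at most $\eps(m-1)/2$ in all.
So $z$ is satisfied if $\eps(m+1)/2\leq j$.
Since $j\geq2$ and $m\geq4$, we indeed have
\[
\frac{\eps(m+1)}{2}=\frac{j+1}{2}\cdot\frac{m+1}{m}\leq\frac{3j}{4}\cdot\frac54<j. \qedhere
\]
\end{proof}

\begin{ex}\label{ex:new}
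For $s\geq3$, let $H$ be obtained from $K_{s,s+1}$ by subdividing every edge once.
Then $k_0=s-1$, $k_1=s$, and $k_1'=s+1$.
Neither condition from~\cite{BR} holds, since $k_1'-k_0=2<\sqrt{2k_0+1}$ and the vertices of degree $k_0+1$ have only neighbors of degree $2$.
Theorem~\ref{thm:trianglefree} gives~\eqref{eq:bound} with $\eps=3/(s+2)$, whereas Theorem~\ref{thm:general} gives $\eps=2/(s+1)$.
\end{ex}

\subsection{Double stars}

The double star $S_{s,t}$ is the tree with exactly two non-leaf vertices, of degrees $s$ and $t$.
Faudree, Faudree, Gould, and Jacobson~\cite{FFGJ} found its saturation number up to an additive constant when $s=t$, and Buchanan and Rombach did so when $s<t$.
(For the semisaturation number, see also Zhang~\cite{Zhang}.)
We include the result for $s<t$ because it shows that Theorem~\ref{thm:trianglefree}(i) is sharp.
The graph $G_0$ below is taken from~\cite{BR}; we handle the leftover vertices greedily.

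\begin{cor}[\cite{BR}]
For fixed $2\leq s<t$, we have $\sat(n,S_{s,t})=\dfrac{s(t+1)}{2t+4}\,n+O(1)$.
\end{cor}

\begin{proof}
Here $k_0=s-1$ and $k_1'=t$, so Theorem~\ref{thm:trianglefree}(i) gives the lower bound.

Form $G_0$ from two copies of $K_{1,t+1}$ by placing an $(s-2)$-regular bipartite graph between their sets of leaves.
It has $2t+4$ vertices and $s(t+1)$ edges.
We keep the names \emph{center} and \emph{leaf} for the vertices of the stars.
Take $\lfloor n/(2t+4)\rfloor$ disjoint copies of $G_0$ and a set $R$ of fewer than $2t+4$ isolated vertices, for $n$ vertices in all.
This graph contains no $S_{s,t}$, since only the centers have degree at least $s$ and no two of them are adjacent.
Add edges until it is $S_{s,t}$-saturated.

No edge $xy$ is added at a leaf $x$.
Otherwise $x$ would have $s-1$ neighbors besides its center $z$, namely $y$ and $s-2$ leaves of the opposite star, while $z$ has $t-1$ leaves other than $x$ and $y$; these form a copy of $S_{s,t}$.
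Likewise, an edge between two centers would create a copy, as would a vertex of $R$ which has degree at least $s$ and is adjacent to a center.
So every added edge meets $R$, and every vertex of $R$ has degree less than $\max\{s,|R|\}$.
Only $O(1)$ edges were added.
\end{proof}

\subsection{Further remarks}

The theorems leave $c$ unspecified, but a value can be read off by adding up the missing charge.
The clique $A$ of vertices of degree less than $k_0$ lacks at most $|A|(k_0+1-|A|)\leq(k_0+1)^2/4$ in degree.
Beyond this, we lose at most $\eps$ for each of at most $k_0+1$ low vertices without a high neighbor, at most $\eps$ for the exceptional vertex of $Z$, and at most $\eps/2$ for each of at most $k_0+1$ vertices with a sibling.
Hence $c=(k_0+1)^2/8+k_0+1$ works throughout.
The lemmas of~\cite{BR} record slightly smaller constants with the same leading term.

We used $k_1'\geq k_0+2$ twice: to ensure that $w\notin\{x,y\}$ in Lemma~\ref{lem:private}, and in the last inequality of the proof of Theorem~\ref{thm:trianglefree}.
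We do not know whether that theorem remains true when $k_1'=k_0+1$.
If it does, then the upper bound in~\cite{BR} for certain caterpillars of diameter $4$ is tight up to an additive constant.

\end{document}
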